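\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\neb}{\mathcal N}
\newcommand{\QC}{\mathsf{QC}}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\proj}{\mathfrak p}
\newcommand{\ha}{\mathfrak a}
\newcommand{\hb}{\mathfrak b}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Proximity and Coxeter embeddings of graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

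\begin{abstract}
We introduce \emph{large proximities} on the quasiconvex subsets of a hyperbolic group, and use them to characterize the hyperbolic special groups that virtually embed as quasiconvex subgroups of \emph{hyperbolic} right-angled Coxeter groups. We prove that this class is closed under splittings over virtually cyclic subgroups. Consequently it contains every hyperbolic limit group, and more generally every hyperbolic group with a cyclic hierarchy. The question of whether it contains all hyperbolic special groups is thereby reduced to groups with no cyclic splitting, where it remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Proximity and the main results}
Throughout, $k\ge5$ is an integer. A graph is \emph{$k$-large} if it has no induced cycle of length $j$ with $4\le j<k$.

\begin{definition}[Proximity]\label{def:proximity}
Let $G$ be a word-hyperbolic group with a word metric $d$, and let $\QC_\sigma(G)$ be the set of its nonempty $\sigma$-quasiconvex subsets. A \emph{proximity} on $\QC_\sigma(G)$ is a symmetric relation $\sim$ such that:
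\begin{enumerate}
\item $Q\sim Q'$ whenever $Q\cap Q'\neq\emptyset$;
\item there is a number $R$, the \emph{range}, with $d(Q,Q')\le R$ whenever $Q\sim Q'$.
\end{enumerate}
The proximity is \emph{$k$-large} if its graph is. We say $G$ \emph{has $k$-large proximities} if for each $\sigma$, some $k$-large proximity on $\QC_\sigma(G)$ is invariant under a finite index subgroup of $G$.
\end{definition}

\begin{example}
In a free group, relate two subsets when their convex hulls in the Cayley tree meet. Intersection graphs of subtrees have no induced cycles of length at least $4$, so free groups have $k$-large proximities for every $k$. The same rule fails in the hyperbolic plane, as the four sides of a convex quadrilateral show.
\end{example}

Our interest in this notion comes from right-angled Coxeter groups. Let $W_\Gamma$ be the right-angled Coxeter group on a finite graph $\Gamma$. It is word-hyperbolic exactly when $\Gamma$ is $5$-large. Call a group \emph{$k$-Coxeter} if it has a finite index subgroup isomorphic to a quasiconvex subgroup of some $W_\Gamma$ with $\Gamma$ a $k$-large graph.

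Every virtually special group virtually embeds in a right-angled Coxeter group \cite{HW08}. The graph $\Gamma$ records the crossings of hyperplanes, so the resulting Coxeter group can contain $\Z^2$ even when the original group is hyperbolic. We know the following as a question of Wise; see \cite{Wis14,DFWZ} for the surrounding problems.

\begin{question}\label{q:main}
Does every hyperbolic virtually special group virtually embed as a quasiconvex subgroup of a hyperbolic right-angled Coxeter group? That is, is it $5$-Coxeter?
\end{question}

A hyperbolic group has a \emph{cyclic hierarchy} if it lies in the smallest class that contains the trivial group, is closed under passing to finite index supergroups, and contains each hyperbolic group that splits as a finite graph of groups from the class with virtually cyclic edge groups. We count finite groups as virtually cyclic. Our main result, proven in Section~\ref{sub:consequences}, is:

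\begin{thm}\label{thm:intro main}
Let $G$ be a word-hyperbolic group.
\begin{enumerate}
\item Suppose $G$ splits as a finite graph of groups with virtually cyclic edge groups. Then $G$ is $5$-Coxeter if and only if each vertex group is $5$-Coxeter.
\item If $G$ has a cyclic hierarchy, then $G$ is $k$-Coxeter for every $k$.
\end{enumerate}
\end{thm}

This answers Question~\ref{q:main} for hyperbolic limit groups, for hyperbolic graphs of free groups with cyclic edge groups, and for hyperbolic groups without $2$-torsion whose boundary has conformal dimension one. It also shows that these groups are virtually $k$-systolic for every $k\geq 6$.

We do not glue Coxeter groups together in the proof. We glue proximities, and then apply the following criterion, which combines Proposition~\ref{prop:coxeter} and Theorem~\ref{thm:embedding}.

\begin{thm}\label{thm:intro criterion}
A hyperbolic virtually special group is $5$-Coxeter if and only if it has $5$-large proximities. If it has $k$-large proximities, then it is $k$-Coxeter.
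\end{thm}

The condition in Theorem~\ref{thm:intro criterion} makes no reference to walls. Once it holds, every cubulation of the group gives an embedding.

\subsection{Earlier work}
Positive cases of Question~\ref{q:main} have come from explicit geometry. Examples are the right-angled pentagon tiling used by Scott for surface groups \cite{Sco78}, the right-angled polyhedra of \cite{ALR01}, and Haglund's commensurability theorems for lattices in polygonal complexes \cite{Hag06}. Hyperbolic right-angled Coxeter groups of every dimension were constructed by Januszkiewicz and \'Swi\k{a}tkowski \cite{JS03} and by Osajda \cite{Osa13}. In the work of Douba, Fl\'echelles, Weisman and Zhu on Anosov representations \cite{DFWZ}, the ambient Coxeter group has to be allowed to be non-hyperbolic.

For groups with cyclic hierarchies, Hsu and Wise cubulated hyperbolic graphs of free groups with cyclic edge groups \cite{HsW10}, Wise proved virtual specialness \cite{Wis21}, and Brown showed that hyperbolic limit groups are CAT($-1$) \cite{Bro16}. To our knowledge, Question~\ref{q:main} was open for these classes.

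The finite quotients in Section~\ref{sec:embedding} come from the height-reducing fillings of Agol, Groves and Manning \cite{AGM09,Ago13,GM23}, together with Wise's Malnormal Special Quotient Theorem. Repeatedly filling the lowest infinite intersections, while keeping the quotient virtually special and lifting configurations from it, is also the method of Huang and Wise \cite[\S4]{HuW19}. The device of closing a path by rotating its tail appears in \cite{GM23,DHS21}. The conclusion of Proposition~\ref{prop:closing} is akin to the coset acyclicity of Otto \cite{Ott12}.

\subsection{Where the squares come from}\label{sub:intuition}
Picture $G$ as a tree of spaces whose edge spaces are lines. Suppose each vertex space has a large proximity, and declare two sets to be related if they are related in some vertex space. A new square arises when two unrelated sets $Q,Q'$ pass through the same line close to one another. A third set can then touch both of them on one side of the line, while a fourth does so on the other side.

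We prevent this by enlarging each set along the lines that it passes through. The added intervals, called \emph{bricks}, begin at even multiples of a large number $N$ and end at odd multiples. Two bricks on a line therefore either overlap or are $N$ apart, and a few sets that stay on one side of the line cannot span such a gap. Since distinct lines have bounded overlap, adding a brick on one line does not force a brick on another. The multiples of $N$ are only preserved by a finite index subgroup, which is why Definition~\ref{def:proximity} allows one.

\subsection{What is left open}
We do not answer Question~\ref{q:main} in general. Corollary~\ref{cor:reduction} reduces it to torsion-free groups that do not split over a cyclic subgroup. Our bricks use the linear order on the edge spaces, and we have no substitute for them when an edge group is nonelementary. The analogue of Question~\ref{q:main} for $k\ge6$ is false, by Remark~\ref{rmk:sharp}.

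\section{Preliminaries}

\subsection{Large relations and Coxeter groups}
Let $\sim$ be a reflexive symmetric relation. A \emph{cycle of length $j$} is a family $(x_i)_{i\in\Z/j}$ with $x_i\sim x_{i+1}$ for all $i$. A \emph{chord} is a relation $x_a\sim x_b$ with $a-b\notin\{0,\pm1\}$. A cycle of length at least $4$ with a repeated term has a chord. Hence $\sim$ is $k$-large exactly when every cycle of length $j$ with $4\le j<k$ has a chord. In this form it is clear that the pullback of a $k$-large relation along any map is $k$-large. We will also use that the relation of intersection among intervals of $\Z$ is $k$-large for every $k$.

The group $W_\Gamma$ is generated by one involution for each vertex of $\Gamma$, and adjacent vertices commute. Its Cayley graph is the $1$-skeleton of a CAT(0) cube complex, the \emph{Davis complex}. Each hyperplane has a reflection. The reflections in two crossing hyperplanes commute, and those in two disjoint hyperplanes generate an infinite dihedral group. If a word $s_1\cdots s_m$ in the generators is not geodesic, then there are $i<j$ such that $s_i=s_j$ and $s_l$ is adjacent to $s_i$ whenever $i<l<j$. We refer to \cite{Dav08} for these facts and for the Gromov--Moussong hyperbolicity criterion quoted above.

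We give the vertex set of a CAT(0) cube complex $X$ the combinatorial metric, and write $N(h)$ for the carrier of a hyperplane $h$. The distance between two convex subcomplexes is the number of hyperplanes separating them. A family of pairwise crossing hyperplanes has at most $\dim X$ members. The following is from \cite{Hag08}.

\begin{lem}\label{lem:hull}
Let $X$ be a uniformly locally finite CAT(0) cube complex. For each $\sigma$ there is $L$ such that the combinatorial convex hull of every $\sigma$-quasiconvex set of vertices lies in its $L$-neighborhood.
\end{lem}

\subsection{Special groups}
\emph{Virtually special} always means virtually compact special. For hyperbolic groups this is equivalent to being cocompactly cubulated \cite{Ago13}. A hyperbolic virtually special group is residually finite and virtually torsion-free, and its quasiconvex subgroups are separable and virtually special. Hyperbolic right-angled Coxeter groups are virtually special. See \cite{HW08,Hag08}.

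\begin{lem}\label{lem:induce}
Let $G$ be hyperbolic and virtually special. Let $A\le B\le G$, with $A$ quasiconvex and $[B:A]<\infty$. Then $G'\cap B\le A$ for some finite index normal subgroup $G'$ of $G$.
\end{lem}
\begin{proof}
Let $b_1,\dots,b_m$ represent the cosets $Ab$ in $B$ other than $A$. By separability, choose $G'$ so that no $b_i$ lies in $AG'$.
\end{proof}

We use two theorems of Wise \cite[Thm~13.3 and Thm~12.2]{Wis21}.

\begin{thm}\label{thm:hierarchy}
A hyperbolic group that splits as a finite graph of virtually special groups with quasiconvex edge groups is virtually special.
\end{thm}

\begin{thm}[Malnormal Special Quotient Theorem]\label{thm:msqt}
Let $\mathcal P$ be a finite almost malnormal collection of quasiconvex subgroups of a hyperbolic virtually special group $G$. Each $P\in\mathcal P$ has a finite index subgroup $\ddot P$ with the following property. If $N_P\le\ddot P$ are finite index normal subgroups of the groups $P$, then the quotient of $G$ by their normal closure is hyperbolic and virtually special.
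\end{thm}

\subsection{Projections}
Let $G$ be hyperbolic. A subset $Q\subset G$ is \emph{$\sigma$-quasiconvex} if each geodesic between two of its points lies in the closed neighborhood $\neb_\sigma(Q)$. For nonempty $A,Y\subset G$, let $\proj_Y(A)$ be the set of points of $Y$ that are nearest to some point of $A$.

\begin{lem}\label{lem:projection}
For each $\sigma$ there is $c$ such that the following hold for all $Y,Q\in\QC_\sigma(G)$, all $x,y\in G$, and all $x'\in\proj_Y(x)$ and $y'\in\proj_Y(y)$.
\begin{enumerate}
\item\label{p:lip} $d(x',y')\le d(x,y)+c$.
\item\label{p:pass} If $d(x',y')>c$, then each geodesic from $x$ to $y$ passes within $c$ of both $x'$ and $y'$.
\item\label{p:qc} $\proj_Y(Q)$ is $c$-quasiconvex.
\item\label{p:near} If $d(Q,Y)\le\sigma$, then $\proj_Y(Q)\subset\neb_c(Q)$.
\item\label{p:union} The union of $Q$ with any family of $\sigma$-quasiconvex sets, each at distance at most $\sigma$ from $Q$, is $c$-quasiconvex.
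\end{enumerate}
\end{lem}
\begin{proof}
Statements \eqref{p:lip}, \eqref{p:pass} and \eqref{p:union} are standard consequences of thin polygons \cite[Ch.~III.H]{BH99}. We enlarge $c$ to obtain the others. For \eqref{p:qc}, let $x,y\in Q$ with $x',y'$ far apart. By \eqref{p:pass}, each point of a geodesic $[x',y']$ is near $[x,y]$, and so near some $q\in Q$. It is also near $Y$, so it is near $\proj_Y(q)$. For \eqref{p:near}, take $x\in Q$ with $d(x,x')\le\sigma$. For any $y\in Q$, the point $y'$ is near $x'$ or near $[x,y]$, by \eqref{p:pass}.
\end{proof}

\subsection{Dehn filling}\label{sub:filling}
Let $\mathcal H$ be a finite collection of quasiconvex subgroups of a hyperbolic group $G$. Its \emph{height} is the largest number of distinct cosets $g_iH_i$, with $H_i\in\mathcal H$, for which $\bigcap_i g_iH_ig_i^{-1}$ is infinite. The height is finite \cite{GMRS98}, and it is zero exactly when all members of $\mathcal H$ are finite.

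Suppose the height is positive. Take the commensurators of the minimal infinite intersections of conjugates of members of $\mathcal H$, and keep one from each conjugacy class. This gives a finite almost malnormal collection $\mathcal P$ of quasiconvex subgroups, called the \emph{induced peripheral structure} \cite[Def~6.2]{GM23}. For $H\in\mathcal H$, $P\in\mathcal P$ and $g\in G$, the group $H\cap gPg^{-1}$ is either finite or of finite index in $gPg^{-1}$. The second alternative occurs for only finitely many double cosets $HgP$.

The group $G$ is hyperbolic relative to $\mathcal P$. The \emph{cusped space} of \cite{GM08} is a hyperbolic graph obtained from the Cayley graph by attaching a combinatorial horoball to each coset $gP$. The stabilizer of this horoball is $gPg^{-1}$, and the \emph{depth} of a point is its distance from the Cayley graph.

For us, a \emph{filling} is a choice of finite index normal subgroups $N_P\trianglelefteq P$ for $P\in\mathcal P$, and its \emph{kernel} $K$ is their normal closure in $G$. It is an \emph{$\mathcal H$-filling} if $gN_Pg^{-1}\le H$ whenever $H\in\mathcal H$ and $H\cap gPg^{-1}$ is infinite. A statement holds for \emph{sufficiently long} fillings if it holds whenever the $N_P$ avoid some fixed finite subset of $G-\{1\}$.

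\begin{thm}\label{thm:filling}
Let $C>0$. The following hold for all sufficiently long $\mathcal H$-fillings.
\begin{enumerate}
\item\label{f:basic} $G/K$ is hyperbolic, and $K\cap P=N_P$ for each $P\in\mathcal P$.
\item\label{f:height} The images of the members of $\mathcal H$ are quasiconvex in $G/K$,and this collection has smaller height than $\mathcal H$.
\item\label{f:greendlinger} Let $\gamma$ be a geodesic in the cusped space from $1$ to some $\kappa\in K-\{1\}$. Then there are a horoball $A$ in which $\gamma$ reaches depth $C$, and an element $\nu\in K\cap\stab(A)$, such that $\nu\kappa$ is closer to $1$ in the cusped space than $\kappa$ is.
\end{enumerate}
\end{thm}

Part~\eqref{f:basic} is from \cite{Osi07,GM08}. Part~\eqref{f:height} is due to Agol, Groves and Manning for a single subgroup \cite{AGM09}, \cite[Appendix]{Ago13}, and it is given for finite collections in \cite[\S6]{GM23}. Part~\eqref{f:greendlinger} is the Greendlinger Lemma of \cite[\S6]{GM23}. We also need the following case of \cite[Lem~A.6]{MMP10}.

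\begin{lem}\label{lem:penetration}
There is $C_0$ such that the following holds for each $H\in\mathcal H$. If a geodesic of the cusped space has both endpoints in $H$ and reaches depth $C_0$ in a horoball $A$, then $H\cap\stab(A)$ is infinite.
\end{lem}

\section{Large proximities}

\subsection{Passing to subgroups and supergroups}

\begin{lem}\label{lem:commensurable}
Let $H$ be a quasiconvex subgroup of a hyperbolic group $G$. If $G$ has $k$-large proximities, then so does $H$. The converse holds when $[G:H]<\infty$. In particular, the property does not depend on the word metric.
\end{lem}
\begin{proof}
The inclusion is a quasi-isometric embedding. By stability of quasigeodesics, a family of subsets of $H$ is uniformly quasiconvex in $H$ if and only if it is uniformly quasiconvex in $G$. So proximities for $G$ restrict to proximities for $H$.

For the converse, choose $r$ with $G\subset\neb_r(H)$. The map $Q\mapsto\neb_r(Q)\cap H$ is $H$-equivariant and moves each set a Hausdorff distance at most $r$. It sends intersecting sets to intersecting sets, and sends $\QC_\sigma(G)$ into $\QC_{\sigma'}(H)$ for some $\sigma'$. Pull back a $k$-large proximity along this map.
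\end{proof}

\subsection{Proximities in Coxeter groups}

\begin{prop}\label{prop:coxeter}
Every $5$-Coxeter group is hyperbolic, is virtually special, and has $5$-large proximities.
\end{prop}
\begin{proof}
The first two properties pass to quasiconvex subgroups and to finite index supergroups. By Lemma~\ref{lem:commensurable}, it suffices to prove the third for a hyperbolic right-angled Coxeter group $W$, with Davis complex $\Sigma$.

Call two halfspaces $\ha,\hb$ of $\Sigma$ \emph{apart} if $\ha\subsetneq\hb^c$. This is a symmetric condition. For $Q,Q'\in\QC_\sigma(W)$, declare $Q\sim Q'$ unless there are halfspaces $\ha\supset Q$ and $\hb\supset Q'$ that are apart. The relation is $W$-invariant, and intersecting sets are related. Let $L$ be as in Lemma~\ref{lem:hull}. If $d(Q,Q')>2L+\dim\Sigma$, then more than $\dim\Sigma$ hyperplanes separate $Q$ from $Q'$. Two of them are disjoint, so $Q\not\sim Q'$. Thus $\sim$ is a proximity.

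Suppose $(Q_i)_{i\in\Z/4}$ is a cycle with no chord. Choose halfspaces $\ha_i\supset Q_i$ so that $\ha_i$ and $\ha_{i+2}$ are apart for each $i$. We claim that $\ha_i\cap\ha_{i+1}\ne\emptyset$. These two halfspaces are not apart, so if they were disjoint then they would be complementary. In that case $\ha_{i+2}\subsetneq\ha_{i+1}\subsetneq\ha_{i+3}^c$, contradicting $Q_{i+2}\sim Q_{i+3}$.

Let $h_i$ be the hyperplane bounding $\ha_i$. Since $\ha_{i+2}\subset\ha_i^c$, the four nonempty intersections $\ha_j\cap\ha_{j+1}$ lie in the four different quadrants determined by $h_i$ and $h_{i+1}$. So $h_i$ crosses $h_{i+1}$ for each $i$, while $h_i$ and $h_{i+2}$ are disjoint. The four reflections then generate $D_\infty\times D_\infty$, which contradicts the hyperbolicity of $W$.
\end{proof}

\section{An embedding theorem for groups with large proximities}\label{sec:embedding}
The purpose of this section is to prove:

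\begin{thm}\label{thm:embedding}
Let $G$ be hyperbolic and virtually special. If $G$ has $k$-large proximities, then $G$ is $k$-Coxeter.
\end{thm}

\subsection{Quotients that close short paths}
A proximity gives an infinite $k$-large graph on the hyperplanes of a cubulation. We need a finite quotient of this graph that is still $k$-large. As hyperplanes are unbounded, residual finiteness alone does not provide one.

Let $G$ act on a set $\W$, and let $\E\subset\W\times\W$ be $G$-invariant. A \emph{path of length $m$} is a sequence $(w_0,\dots,w_m)$ whose \emph{steps} $(w_{i-1},w_i)$ lie in $\E$. It is \emph{closed} if $w_m=w_0$. Let $K\trianglelefteq G$. Two paths of the same length are \emph{$K$-equivalent} if their $i$-th steps lie in the same $K$-orbit for each $i$. We say that $K$ \emph{closes $n$-paths} if every path with $1\le m\le n$ and $w_m\in Kw_0$ is $K$-equivalent to a closed path.

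\begin{prop}\label{prop:closing}
Let $G$ be hyperbolic and virtually special. Suppose $G$ has finitely many orbits in $\W$ and in $\E$, and that the stabilizers of elements of $\W$ are quasiconvex. Then for each $n$, some finite index normal subgroup of $G$ closes $n$-paths.
\end{prop}

We first derive Theorem~\ref{thm:embedding} from this.

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
We may assume that $G$ is infinite. By Lemma~\ref{lem:commensurable} we may replace $G$ by a finite index subgroup, and so assume that it acts freely and cocompactly on a CAT(0) cube complex $X$. Let $x_0$ be a vertex, let $\W$ be the set of hyperplanes, and write $d(h,h')$ for the distance between $N(h)$ and $N(h')$.

Choose $r$ so that every vertex is within $r$ of $Gx_0$, and put
\[Q_h=\{g\in G: d(gx_0,N(h))\le r\}.\]
These sets are uniformly quasiconvex, $Q_{gh}=gQ_h$, and $Q_h\cap Q_{h'}\ne\emptyset$ when $h$ crosses $h'$. Pull back a $k$-large proximity along $h\mapsto Q_h$, and replace $G$ by a finite index subgroup that preserves it. We obtain a $G$-invariant $k$-large relation $\sim$ on $\W$ and an integer $R$ such that
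\[h\text{ crosses }h'\ \Longrightarrow\ h\sim h'\ \Longrightarrow\ d(h,h')\le R.\]

Let $D=(R+2)\dim X$ and $\E=\{(h,h'):d(h,h')\le D\}$. Since $X$ is locally finite, $\E$ has finitely many orbits. Hyperplane stabilizers are quasiconvex. So Proposition~\ref{prop:closing} gives a finite index normal subgroup $H$ that closes $k$-paths. Let $\Gamma$ be the finite graph whose vertices are the $H$-orbits $[h]$, where distinct orbits are adjacent if they have $\sim$-related members. It has the following properties.

\smallskip
(a) \emph{If $(h,h')\in\E$ and $[h]=[h']$, then $h=h'$.} Indeed, the path $(h,h')$ is $H$-equivalent to a closed path of length one.

(b) \emph{If $(h,h')\in\E$ and $[h]$ is adjacent to $[h']$, then $h\sim h'$.} Choose $h''\in[h]$ with $h'\sim h''$. The path $(h,h',h'')$ is $H$-equivalent to a closed path $(w_0,w_1,w_0)$. Its second step gives $w_1\sim w_0$, and its first step is a translate of $(h,h')$.

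(c) \emph{$\Gamma$ is $k$-large.} An embedded cycle of length $j$ in $\Gamma$, with $4\le j<k$, lifts to a path $h_0\sim h_1\sim\dots\sim h_j$ with $h_j\in Hh_0$. An $H$-equivalent closed path is a cycle for $\sim$ with the same image in $\Gamma$. It has a chord, and this chord maps to a chord in $\Gamma$.
\smallskip

Label each edge of $X$ by the generator $[h]$ of $W_\Gamma$, where $h$ is the dual hyperplane. The labels of crossing hyperplanes commute and $X$ is simply connected. So the product of the labels along an edge path from $x_0$ to $x$ is a well-defined element $f(x)\in W_\Gamma$. The labels are $H$-invariant, so $\phi(g)=f(gx_0)$ defines a homomorphism $\phi:H\to W_\Gamma$.

We claim that $f$ is an isometric embedding. Otherwise some geodesic of $X$, crossing distinct hyperplanes $h_1,\dots,h_m$ in this order, has a non-geodesic label. Then there are $i<j$ such that $[h_i]=[h_j]$ and $[h_l]$ is adjacent to $[h_i]$ whenever $i<l<j$. By (a) we have $d(h_i,h_j)>D$. So the part of the geodesic between its $i$-th and $j$-th edges contains a vertex $y$ at distance exactly $D$ from $N(h_i)$.

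Consider the $D$ hyperplanes separating $y$ from $N(h_i)$. Order them by inclusion of their halfspaces containing $N(h_i)$. Incomparable ones cross, so by Dilworth's theorem there is a chain of at least $R+2$ of them. Let $h$ be the largest member of this chain. The other members separate $N(h)$ from $N(h_i)$, so $R<d(h_i,h)\le D$. The geodesic crosses $h$ on its way from $N(h_i)$ to $y$, so $h=h_l$ for some $i<l<j$. Now (b) gives $h_i\sim h$, which contradicts $d(h_i,h)>R$. This proves the claim.

As $H$ acts freely and cocompactly on $X$, the homomorphism $\phi$ is injective and is a quasi-isometric embedding. By (c) the group $W_\Gamma$ is hyperbolic, so $\phi(H)$ is quasiconvex.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:closing}}
Choose a representative $w$ of each orbit in $\W$, and let $\mathcal H$ be a finite collection of quasiconvex subgroups containing the stabilizers of these representatives. We induct on the height of $\mathcal H$.

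\medskip
\textbf{Height zero:} All stabilizers are finite, so each element of $\W$ is the first term of only finitely many steps. Hence there are only finitely many $g\in G$ for which a path of length at most $n$ joins some representative $w$ to $gw$. Choose a finite index normal subgroup $H$ that contains none of these elements except $1$. Then every path of length at most $n$ with endpoints in the same $H$-orbit is already closed.

\medskip
\textbf{Choosing a filling:} Now suppose the height is positive, and let $\mathcal P$ be the induced peripheral structure. Let $d_c$ be the metric of the cusped space, and suppose its triangles are $\delta$-slim. For each representative $w$ and each $g\in G$, put $Y_{gw}=g\stab(w)$. Since $\E$ has finitely many orbits, there is $b$ with $d_c(Y_w,Y_{w'})\le b$ for all $(w,w')\in\E$. Fix
\[C>C_0+b+2n\delta,\]
where $C_0$ is from Lemma~\ref{lem:penetration}.

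Each $P\in\mathcal P$ is residually finite, and being an $\mathcal H$-filling only requires $N_P$ to lie in finitely many finite index subgroups of $P$. So there is an $\mathcal H$-filling with $N_P\le\ddot P$ that is long enough for Theorem~\ref{thm:filling} with this $C$. Let $K$ be its kernel.

\medskip
\textbf{The kernel $K$ closes $n$-paths:} Consider a path of length $m\le n$ from $w_0$ to a point of $Kw_0$, and fix $x\in Y_{w_0}$. Among all $K$-equivalent paths $(w_0,\dots,w_m)$ starting at $w_0$, and all $\kappa\in K$ with $w_m=\kappa w_0$, make a choice minimizing $d_c(x,\kappa x)$. We show that $\kappa=1$.

Suppose not, and let $\gamma$ be a geodesic from $x$ to $\kappa x$. Apply Theorem~\ref{thm:filling}.\eqref{f:greendlinger} to $x^{-1}\kappa x$ and translate by $x$. We find a horoball $A$ in which $\gamma$ reaches depth $C$, and $\nu\in K\cap\stab(A)$ with $d_c(x,\nu\kappa x)<d_c(x,\kappa x)$.

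As $\kappa x\in Y_{w_m}$, we can also join $x$ to $\kappa x$ by a concatenation of $2m+1$ geodesics. These alternate between geodesics with both endpoints in $Y_{w_i}$, for $i=0,\dots,m$, and geodesics of length at most $b$ that start in the Cayley graph. The geodesic $\gamma$ lies in the $2n\delta$-neighborhood of this concatenation. So one of the $2m+1$ geodesics reaches depth greater than $C_0+b$ in $A$. It is not one of the short ones, so its endpoints lie in some $Y_{w_i}$. By Lemma~\ref{lem:penetration}, the group $\stab(w_i)\cap\stab(A)$ is infinite.

Write $\stab(A)=gPg^{-1}$. Then $\nu\in gN_Pg^{-1}$ by Theorem~\ref{thm:filling}.\eqref{f:basic}, and $gN_Pg^{-1}\le\stab(w_i)$ because we chose an $\mathcal H$-filling. Hence
\[(w_0,\dots,w_i,\nu w_{i+1},\dots,\nu w_m)\]
is a $K$-equivalent path, and it ends at $\nu\kappa w_0$. This contradicts minimality.

\medskip
\textbf{Applying the inductive hypothesis:} The group $\bar G=G/K$ is hyperbolic and virtually special by Theorem~\ref{thm:msqt}. It acts on $\bar\W=K\backslash\W$ and preserves the image $\bar\E$ of $\E$, with finitely many orbits in each. The stabilizer of $Kw$ is the image of $\stab(w)$. By Theorem~\ref{thm:filling}.\eqref{f:height} and induction, some finite index normal subgroup $\bar H$ of $\bar G$ closes $n$-paths in $\bar\W$. Let $H$ be its preimage in $G$.

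Let $(w_0,\dots,w_m)$ be a path with $m\le n$ and $w_m\in Hw_0$. Its image in $\bar\W$ is $\bar H$-equivalent to a closed path. So there are $g_i\in H$ such that the steps $g_i(w_{i-1},w_i)$ project to the successive steps of a closed path in $\bar\W$. Multiplying $g_2,\dots,g_m$ in turn by elements of $K$, we arrange that each of these steps begins where the previous one ends. They now form a path that is $H$-equivalent to the original one and has endpoints in the same $K$-orbit. This path is $K$-equivalent to a closed path. Hence $H$ closes $n$-paths. \qed

\section{Cyclic splittings}

\begin{thm}\label{thm:combination}
Let $G$ be a hyperbolic group that splits as a finite graph of groups with virtually cyclic edge groups. Suppose each vertex group is virtually special and has $k$-large proximities. Then $G$ is virtually special and has $k$-large proximities.
\end{thm}

The edge groups are quasiconvex in $G$, and hence so are the vertex groups \cite[Prop~1.2]{Bow98}. Thus $G$ is virtually special by Theorem~\ref{thm:hierarchy}. By Lemma~\ref{lem:commensurable} we may pass to a finite index subgroup and assume that $G$ is torsion-free. It acts cocompactly and without inversions on the Bass-Serre tree $T$. Each edge stabilizer $G_e$ is trivial or infinite cyclic, and each vertex stabilizer $G_v$ has $k$-large proximities. We keep these assumptions until Section~\ref{sub:consequences}.

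\subsection{Lines and supports}
We equivariantly assign a subset $X_f\subset G$ to each cell $f$ of $T$.

For each representative $v$ of an orbit of vertices, put $X_{gv}=gG_v$. Fix one representative $v_0$ and let $\tau(g)=gv_0$, so that $g\in X_{\tau(g)}$ for every $g\in G$.

Let $\langle a_1\rangle,\dots,\langle a_s\rangle$ represent the conjugacy classes of maximal cyclic subgroups that contain a nontrivial edge stabilizer. They form a malnormal collection. A \emph{line} is a coset $g\langle a_i\rangle$. We order its points $ga_i^m$ by their exponents, and this order is preserved by $G$. If $G_e$ is nontrivial, then it stabilizes a unique line, which we take as $X_e$. If $G_e$ is trivial, let $X_e$ be a single point, chosen equivariantly.

The \emph{cylinder} of a line $\ell$ is the union of the edges $e$ with $X_e=\ell$. It is a subtree. Indeed, the stabilizers of two such edges have a common nontrivial element, and this element fixes each edge between them.

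\begin{lem}\label{lem:tree}
There is $c_0\ge1$ such that:
\begin{enumerate}
\item\label{t:adj} $X_e\subset\neb_{c_0}(X_v)$ whenever $v$ is an endpoint of the edge $e$.
\item\label{t:sep} If the edge $e$ lies in the smallest subtree containing cells $f$ and $f'$, then each path in the Cayley graph from $X_f$ to $X_{f'}$ meets $\neb_{c_0}(X_e)$.
\item\label{t:proj} For each edge $e$, the projection to $X_e$ satisfies Lemma~\ref{lem:projection}.\eqref{p:lip} with constant $c_0$. If $e'$ is an edge with $X_{e'}\ne X_e$, then $\diam\proj_{X_e}(X_{e'})\le c_0$.
\item\label{t:line} $|m|/c_0\le d(1,a_i^m)\le c_0|m|$ for all $i$ and $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $G_f$ has finitely many orbits in $X_f$, and \eqref{t:adj} follows. Statement \eqref{t:line} holds since cyclic subgroups are undistorted. Statement \eqref{t:proj} is the bounded projection property of cosets of a malnormal collection of quasiconvex subgroups, together with Lemma~\ref{lem:projection}.\eqref{p:lip}.

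For \eqref{t:sep}, note that there are finitely many $G$-orbits of pairs $(f,x)$ with $x\in X_f$, and of pairs $(x,y)$ of adjacent elements of $G$. So we can choose $c_0$ such that $d(x,X_e)\le c_0$ for each edge $e$ in the subtree spanned by $f$ and $\tau(x)$, and for each edge $e$ in the segment $[\tau(x),\tau(y)]$. Along a path from $X_f$ to $X_{f'}$, these subtrees have connected union containing $f$ and $f'$. One of them therefore contains $e$.
\end{proof}

Fix $\sigma$. We must construct a $k$-large proximity on $\QC_\sigma(G)$. After increasing $\sigma$, we may assume that all the sets $X_f$, and all intervals in lines, are $\sigma$-quasiconvex. A constant is \emph{uniform} if it depends only on $\sigma$ and on the data chosen so far.

By Lemma~\ref{lem:projection}.\eqref{p:pass} there is a uniform $c_1$ such that, for $Q\in\QC_\sigma(G)$ and each edge $e$,
\begin{equation}\label{eq:far}
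d(Q,X_e)>c_1\ \Longrightarrow\ \diam\proj_{X_e}(Q)\le c_1 .
\end{equation}

\begin{definition}[Support]
Let $S_0(Q)$ be the smallest subtree of $T$ containing $\tau(Q)$ and every edge $e$ with $d(Q,X_e)\le c_1$. The \emph{support} $S(Q)$ is the union of $S_0(Q)$ with all cylinders that contain an edge of $S_0(Q)$.
\end{definition}

The support is a nonempty subtree, and $S(gQ)=gS(Q)$. Distinct cylinders have no common edge, so each cylinder either lies in $S(Q)$ or has no edge in it.

\begin{lem}\label{lem:support}
There is a uniform $c_2$ such that $d(Q,X_f)\le c_2$ for each cell $f$ of $S(Q)$.
\end{lem}
\begin{proof}
An edge $e$ of $S_0(Q)$ lies in the subtree spanned by two cells $f,f'$ such that $X_f$ and $X_{f'}$ are within $c_1$ of $Q$. There is a path from $X_f$ to $X_{f'}$ inside $\neb_{c_1+\sigma}(Q)$. So $d(Q,X_e)\le c_0+c_1+\sigma$ by Lemma~\ref{lem:tree}.\eqref{t:sep}. Every other edge of $S(Q)$ has the same line as an edge of $S_0(Q)$. A vertex of $S(Q)$ either lies in $\tau(Q)$ or is an endpoint of an edge of $S(Q)$, and then Lemma~\ref{lem:tree}.\eqref{t:adj} applies.
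\end{proof}

An \emph{enlargement} of $Q$ is a set
\[Q^+=Q\cup\bigcup_{e\subset S(Q)}B_e,\]
where $B_e$ is an interval of $X_e$ containing $\proj_{X_e}(Q)$, and $B_e=B_{e'}$ whenever $X_e=X_{e'}$. Intervals may be infinite, and $B_e=X_e$ when $X_e$ is a point. The point of the next lemma is that its constants do not depend on the lengths of the $B_e$.

\begin{lem}\label{lem:enlarge}
There are uniform $\sigma'$ and $c_3$ such that the following hold for each $Q\in\QC_\sigma(G)$ and each enlargement $Q^+$.
\begin{enumerate}
\item\label{e:vertex} For each vertex $v$ of $S(Q)$, the set $\proj_{X_v}(Q^+)$ is $\sigma'$-quasiconvex and lies in $\neb_{c_3}(Q^+)$.
\item\label{e:in} For each edge $e$ of $S(Q)$, we have $\proj_{X_e}(Q^+)\subset\neb_{c_3}(B_e)$.
\item\label{e:out} For each edge $e$ not in $S(Q)$, we have $\diam\proj_{X_e}(Q^+)\le c_3$.
\item\label{e:hull} For each edge $e$ of $S(Q)$, the smallest interval containing $\proj_{X_e}(Q)$ lies in $\neb_{c_3}(Q)$.
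\end{enumerate}
\end{lem}
\begin{proof}
Each $B_e$ is $\sigma$-quasiconvex, and $d(Q,B_e)=d(Q,X_e)\le c_2$. So $Q^+$ is uniformly quasiconvex by Lemma~\ref{lem:projection}.\eqref{p:union}. Now \eqref{e:vertex} follows from Lemma~\ref{lem:support} and parts \eqref{p:qc} and \eqref{p:near} of Lemma~\ref{lem:projection}.

Statements \eqref{e:in} and \eqref{e:out} are trivial when $X_e$ is a point, so suppose it is a line. Let $e'$ be an edge of $S(Q)$ with $X_{e'}\ne X_e$. As $d(Q,X_{e'})\le c_2$, Lemma~\ref{lem:tree}.\eqref{t:proj} shows that $\proj_{X_e}(B_{e'})$ lies within $c_2+2c_0$ of $\proj_{X_e}(Q)$. If $e\subset S(Q)$, then all the remaining intervals equal $B_e$, which contains $\proj_{X_e}(Q)$. This gives \eqref{e:in}. If $e\not\subset S(Q)$, then no edge of its cylinder lies in $S(Q)$, so there are no remaining intervals. Moreover $d(Q,X_e)>c_1$, so \eqref{e:out} follows from \eqref{eq:far}.

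Finally, $\proj_{X_e}(Q)$ is uniformly close to $Q$ for $e\subset S(Q)$, by Lemma~\ref{lem:projection}.\eqref{p:near}. A geodesic between two of its points is then uniformly close to $Q$. So is the interval between them, since lines are uniform quasigeodesics. This proves \eqref{e:hull}.
\end{proof}

\subsection{Bricks and the proximity}
We choose the proximities on the vertex spaces first, and the length of the bricks afterwards.

\medskip
\textbf{Proximities on the vertex spaces:} Let $v$ be one of the representative vertices. The subsets of $X_v=G_v$ that are $\sigma'$-quasiconvex in $G$ are uniformly quasiconvex in $G_v$. So they carry a $k$-large proximity that is invariant under a finite index subgroup $G_v'$ of $G_v$. By Lemma~\ref{lem:induce}, there is a finite index normal subgroup $G_1$ of $G$ with $G_1\cap G_v\le G'_v$ for each representative $v$.

In each $G_1$-orbit of vertices, choose one vertex $gv$ and transport the proximity to $X_{gv}$ by $g$. The result is invariant under $G_1\cap G_{gv}=g(G_1\cap G_v)g^{-1}$, so we can extend it $G_1$-equivariantly over the orbit. We obtain a $k$-large proximity $\sim_v$ on the $\sigma'$-quasiconvex subsets of $X_v$ for every vertex $v$ of $T$. These proximities have a common range $R$ in the metric of $G$.

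\medskip
\textbf{Bricks:} Put $\rho=R+2c_3+c_0$, and fix an integer
\begin{equation}\label{eq:N}
N>c_0\,k\,(\rho+c_3).
\end{equation}
By Lemma~\ref{lem:induce}, there is a finite index normal subgroup $G'$ of $G$ such that $G'\le G_1$ and $G'\cap\langle a_i\rangle\le\langle a_i^{2N}\rangle$ for each $i$. In each $G'$-orbit of lines choose one line $g\langle a_i\rangle$. Call its points $ga_i^{2mN}$ \emph{left markers} and its points $ga_i^{(2m+1)N}$ \emph{right markers}, where $m\in\Z$. The stabilizer of the line in $G'$ preserves both sets of markers, so they extend $G'$-equivariantly to all lines.

A \emph{brick} is a nonempty interval in a line whose least point, if it has one, is a left marker, and whose greatest point, if it has one, is a right marker. When $X_e$ is a point, we regard it as a brick in itself. Every nonempty subset of $X_e$ lies in a smallest brick. By Lemma~\ref{lem:tree}.\eqref{t:line},
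\begin{equation}\label{eq:gap}
\text{disjoint bricks in the same $X_e$ are at distance at least } N/c_0.
\end{equation}

\medskip
\textbf{The relation:} For $Q\in\QC_\sigma(G)$ and an edge $e$ of $S(Q)$, let $B_e(Q)$ be the smallest brick containing $\proj_{X_e}(Q)$. From now on, $Q^+$ denotes the enlargement by these bricks. For a vertex $v$ of $S(Q)$, put $Q_v=\proj_{X_v}(Q^+)$. By Lemma~\ref{lem:enlarge}.\eqref{e:vertex}, this set is in the domain of $\sim_v$.

Declare $Q\sim Q'$ if there is a vertex $v\in S(Q)\cap S(Q')$ with $Q_v\sim_vQ'_v$. We call such a vertex a \emph{witness}. The relation $\sim$ is symmetric and $G'$-invariant.

\begin{lem}\label{lem:relation}
The relation $\sim$ is a proximity on $\QC_\sigma(G)$. Moreover, for each edge $e$ of $T$:
\begin{enumerate}
\item\label{r:close} If $Q\sim Q'$, then $d\big(\proj_{X_e}(Q^+),\proj_{X_e}(Q'^+)\big)\le\rho$.
\item\label{r:brick} If $e\subset S(Q)\cap S(Q')$ and $B_e(Q)\cap B_e(Q')\neq\emptyset$, then $Q\sim Q'$, and both endpoints of $e$ are witnesses.
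\end{enumerate}
\end{lem}
\begin{proof}
Suppose $g\in Q\cap Q'$, and let $v=\tau(g)$. Then $v\in S(Q)\cap S(Q')$, and $g\in Q_v\cap Q'_v$ since $g\in X_v$. So $v$ is a witness.

Suppose $Q\sim Q'$. Then $d(Q^+,Q'^+)\le R+2c_3$ by Lemma~\ref{lem:enlarge}.\eqref{e:vertex}, and \eqref{r:close} follows by projecting. Each brick $B_e(Q)$ extends the smallest interval containing $\proj_{X_e}(Q)$ by fewer than $2N$ points at either end. So Lemma~\ref{lem:enlarge}.\eqref{e:hull} gives $Q^+\subset\neb_{c_3+2Nc_0}(Q)$, and likewise for $Q'$. Thus $\sim$ has finite range.

For \eqref{r:brick}, let $x$ lie in both bricks and let $v$ be an endpoint of $e$. Then $x\in Q^+\cap Q'^+$, so $\proj_{X_v}(x)\subset Q_v\cap Q'_v$.
\end{proof}

\subsection{Short cycles have chords}
We complete the proof of Theorem~\ref{thm:combination} by showing that $\sim$ is $k$-large. Suppose $(Q_i)_{i\in\Z/j}$ is a cycle with no chord, where $4\le j<k$. Choose a witness $v_i$ for each relation $Q_i\sim Q_{i+1}$, so that the subtree $U$ spanned by the $v_i$ has as few edges as possible.

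If $U$ is a single vertex $v$, then the sets $(Q_i)_v$ form a cycle for $\sim_v$. This cycle has a chord, which is also a chord for $\sim$. So $U$ contains an edge $e$, and there are witnesses on both sides of $e$.

Call an index $i$ \emph{crossing} if $e\subset S(Q_i)$. The subtree $S(Q_i)$ contains $v_{i-1}$ and $v_i$, so $i$ is crossing whenever $e$ separates these two vertices. This happens for at least two indices.

Let $a$ be a crossing index, and let $b=a+t$ be the next crossing index in the cyclic order, so that $1\le t<j$. We claim that
\begin{equation}\label{eq:meet}
B_e(Q_a)\cap B_e(Q_b)\ne\emptyset .
\end{equation}
Consider the sets $\proj_{X_e}(Q_i^+)$ for $i=a,a+1,\dots,b$. Consecutive ones are at distance at most $\rho$, by Lemma~\ref{lem:relation}.\eqref{r:close}. The intermediate ones have diameter at most $c_3$, by Lemma~\ref{lem:enlarge}.\eqref{e:out}. The first and last lie in the $c_3$-neighborhoods of $B_e(Q_a)$ and $B_e(Q_b)$, by Lemma~\ref{lem:enlarge}.\eqref{e:in}. Therefore \eqref{eq:N} gives
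\[d\big(B_e(Q_a),B_e(Q_b)\big)\le t\rho+(t+1)c_3\le k(\rho+c_3)<N/c_0,\]
and \eqref{eq:meet} follows from \eqref{eq:gap}. By Lemma~\ref{lem:relation}.\eqref{r:brick} we have $Q_a\sim Q_b$. As the cycle has no chord, $b=a\pm1$.

Suppose that every index is crossing. By \eqref{eq:meet}, the bricks $B_e(Q_i)$ form a cycle of intervals. So two nonconsecutive bricks meet, and Lemma~\ref{lem:relation}.\eqref{r:brick} gives a chord. This is a contradiction.

Hence there is a crossing index $a$ such that $a+1$ is not crossing. The next crossing index must then be $a-1$, so $a-1$ and $a$ are the only crossing indices. It follows that $v_{a-1}$ lies on one side of $e$, and all the other $v_i$ lie on the other side. Let $u$ be the endpoint of $e$ on that other side. By \eqref{eq:meet} and Lemma~\ref{lem:relation}.\eqref{r:brick}, the vertex $u$ is a witness for $Q_{a-1}\sim Q_a$. Replacing $v_{a-1}$ by $u$ gives witnesses that span a subtree of $U$ not containing $e$. This contradicts the minimality of $U$, and Theorem~\ref{thm:combination} is proven. \qed

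\subsection{Consequences}\label{sub:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:intro main}]
(1) The vertex groups are quasiconvex in $G$, so they are $5$-Coxeter if $G$ is. Conversely, suppose they are $5$-Coxeter. By Proposition~\ref{prop:coxeter} they are virtually special and have $5$-large proximities. The same holds for $G$ by Theorem~\ref{thm:combination}, so $G$ is $5$-Coxeter by Theorem~\ref{thm:embedding}.

(2) Fix $k$. The class of hyperbolic virtually special groups with $k$-large proximities contains the trivial group. By Lemma~\ref{lem:commensurable} and Theorem~\ref{thm:combination}, it is closed under both operations in the definition of a cyclic hierarchy. So it contains $G$, and Theorem~\ref{thm:embedding} applies.
\end{proof}

\begin{cor}\label{cor:examples}
The following groups are $k$-Coxeter for every $k$.
\begin{enumerate}
\item Hyperbolic groups that split as finite graphs of finitely generated virtually free groups with virtually cyclic edge groups.
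\item Hyperbolic limit groups.
\item Hyperbolic groups without $2$-torsion whose boundary has conformal dimension one.
\end{enumerate}
Each of them has, for every $k\ge6$, a finite index subgroup that acts geometrically on a $k$-systolic complex.
\end{cor}
\begin{proof}
Finitely generated virtually free groups and virtual hyperbolic surface groups have cyclic hierarchies, and so (1) follows from Theorem~\ref{thm:intro main}. A limit group has a finite hierarchy of splittings over trivial or infinite cyclic subgroups, ending in free, free abelian and surface groups \cite{KM98,Sel01}. When the limit group is hyperbolic, all groups in the hierarchy are quasiconvex and hence hyperbolic, which gives (2). A group as in (3) has a finite hierarchy over virtually cyclic subgroups, ending in virtually cyclic or virtually Fuchsian groups \cite{CM22}.

For the last statement, let $H$ be quasiconvex in $W_\Gamma$, where $\Gamma$ is $k$-large. By Lemma~\ref{lem:hull}, it acts geometrically on a convex subcomplex of the Davis complex. The vertex links of this subcomplex are full subcomplexes of the flag complex on $\Gamma$, so they are $k$-large. Replacing each cube by the simplex on its vertices gives a simply connected, locally $k$-large simplicial complex \cite{Osa13}, that is, a $k$-systolic complex.
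\end{proof}

\begin{cor}\label{cor:reduction}
Question~\ref{q:main} has a positive answer if and only if it has a positive answer for torsion-free groups with no nontrivial splitting over a trivial or infinite cyclic subgroup.
\end{cor}
\begin{proof}
Let $G$ be hyperbolic and virtually special. We may assume it is torsion-free. By the strong accessibility theorem of Louder and Touikan \cite{LT17}, it has a finite hierarchy over trivial and infinite cyclic subgroups whose terminal groups have no further such splitting. The terminal groups are quasiconvex in $G$, and hence are virtually special. Now apply Theorem~\ref{thm:intro main}.(1) repeatedly.
\end{proof}

\begin{remark}\label{rmk:sharp}
The conclusion of Theorem~\ref{thm:intro main}.(2) does not extend to all hyperbolic virtually special groups. A systolic group cannot contain the fundamental group of a closed hyperbolic $3$-manifold \cite{JS07}. By the proof of Corollary~\ref{cor:examples}, such a fundamental group is therefore not $6$-Coxeter. It is virtually special \cite{Ago13}, so Theorem~\ref{thm:embedding} shows that it does not have $6$-large proximities.
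\end{remark}

\end{document}
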